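\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ResAll}{\textsc{ResAll}}
\newcommand{\PResAll}{\textsc{PartialResAll}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Scheduling Resources for a Partial Set of Jobs:\\
A $(2+\eps)$-Approximation and APX-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of buying resources so that $k$ out of $n$ given jobs can run. A job is a time interval with unit demand. A resource is a time interval with a capacity and a cost, and it may be bought any number of times. Chakaravarthy, Pal, Roy and Sabharwal gave an $O(\log(n+m))$-approximation algorithm for this problem, where $m$ is the number of resources.

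We give a deterministic polynomial time $(2+\eps)$-approximation algorithm for every fixed $\eps>0$. We also prove that there is no polynomial time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The best achievable ratio is therefore a constant greater than $1$ and at most $2$, in the sense of an infimum.
\end{abstract}

\section{Introduction}

In the Resource Allocation problem (\ResAll), jobs occupy intervals of time, and capacity is sold in plans, each valid during an interval. We want the cheapest collection of plans that supplies enough capacity at all times. Leasing bandwidth or machines at time-dependent prices is a typical example.

A provider is often obliged to run only a prescribed number of the jobs. This leads to the partial covering version, introduced by Chakaravarthy, Pal, Roy and Sabharwal~\cite{CPRS}. Here the demand profile is no longer part of the input: the jobs and the resources must be chosen together. We determine the approximability of this version up to a constant factor.

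\subsection{Problem Definition}

We use the notation of~\cite{CPRS}. The \emph{timeslots} are $1,\dots,T$. There are $n$ jobs and $m$ resources. Job $j$ has an interval $I(j)=[s(j),e(j)]$. Resource $i$ has an interval $I(i)$, a positive integer capacity $w(i)$ and a cost $c(i)\ge0$. A job or resource is \emph{active} at the timeslots of its interval, written $j\sim t$ or $i\sim t$.

The \emph{profile} of a set $J$ of jobs is $P_J(t)=|\{j\in J: j\sim t\}|$. The profile of a multiset $R$ of resources is $P_R(t)=\sum_{i\in R,\,i\sim t}w(i)$, and its cost is $c(R)=\sum_{i\in R}c(i)$; both sums count multiplicities. Profiles are compared pointwise, and $R$ \emph{covers} a profile $d$ if $P_R\ge d$.

\begin{itemize}
\item \PResAll: given the jobs, the resources and a number $k$, find a set $J$ of at least $k$ jobs and a multiset $R$ covering $P_J$, so that $c(R)$ is minimum.
\end{itemize}

The optimum cost is denoted by $\opt$. Consecutive timeslots with the same active jobs and resources can be merged, so the algorithm may assume $T=O(n+m)$.

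\subsection{Related Work and Our Results}

Bar-Noy et al.~\cite{BarNoy} gave a $4$-approximation when all the jobs must run. Chakaravarthy, Kumar, Roy and Sabharwal~\cite{CKRS} studied the variant in which $k$ \emph{timeslots} must be satisfied. They showed that, at a loss of a factor $16$, every timeslot can be served by copies of a single resource. Mondal~\cite{Mondal} also studied covers of this restricted form.

For \PResAll, the ratios proved in~\cite{CPRS} are $8$ when all jobs share a timeslot (a \emph{mountain}), $384$ when the jobs form disjoint mountains, and $O(\log(n+m))$ in general. To our knowledge, the last bound has remained the best one, and no hardness of approximation was known.

\begin{quote}
{\bf Our Main Result.} \PResAll{} has a polynomial time $(2+\eps)$-approximation algorithm for every fixed $\eps>0$ (Theorem~\ref{thm:main}). For some constant $\gamma>0$, approximating it within $1+\gamma$ is NP-hard (Theorem~\ref{thm:hard}).
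\end{quote}

Thus the problem is APX-complete. We do not determine the exact threshold between $1+\gamma$ and $2$.

The logarithm in~\cite{CPRS} comes from splitting the \emph{input} into logarithmically many families of mountains, each of which pays for its own resources. We instead read the mountains off an \emph{optimal solution}, and let a single dynamic program search for them together with the resources.

Several ingredients come from earlier work. Lemma~\ref{lem:mountain} is a pointwise form of the single-mountain lemma of~\cite{CPRS}. Closing a set of intervals under containment and then cutting the line greedily, as in Lemma~\ref{lem:peaks}, was used for other problems by Nonner~\cite{Nonner} and by Alimi et al.~\cite{AMPR}; the latter paper also proves NP-hardness by encoding a grid with intervals of equal length. Our sparse covers generalize the single-resource covers of~\cite{CKRS}. To construct them we use grouping and scaling, and the priority line cover theorem, following Chakrabarty, Grant and K\"onemann~\cite{CGK}. Our dynamic program is in the spirit of those in~\cite{CKRS,CGK,BSW}. The hardness proof uses Dinur's gap amplification~\cite{Dinur}.

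\section{Outline of the Main Algorithm}
\label{sec:outline}

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic $(2+\eps)$-approximation algorithm for \PResAll{} that uses $(n+m)^{O(1/\eps^3)}$ arithmetic operations.
\end{theorem}

We simplify the jobs and the resources separately. For the jobs, we describe a family of candidate profiles by paths in a small graph.

A \emph{demand graph} is a directed graph with layers $V_0,\dots,V_{T+1}$, in which every arc goes from one layer to the next. Each node $v$ in layers $1,\dots,T$ has a demand $d(v)\in\{0,\dots,n\}$. A \emph{route} is a path $v_0,\dots,v_{T+1}$ with $v_t\in V_t$. Its profile is $t\mapsto d(v_t)$.

\begin{theorem}
\label{thm:jobs}
In polynomial time we can construct a demand graph with the following properties.
\begin{enumerate}
\item[(i)] From any route we can compute a set of at least $k$ jobs whose profile is that of the route.
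\item[(ii)] For every set $J$ of $k$ jobs, some route has profile at most $2P_J$.
\end{enumerate}
\end{theorem}

For the resources, we show that only a few of them need to cooperate at any timeslot. Let $x\in\{0,\dots,n\}^m$ give the number of copies of each resource; its cost is $\sum_i x_ic(i)$. Call $x$ a \emph{$\Gamma$-sparse cover} of a profile $d$ if, for every timeslot $t$, there is a set $A$ of at most $\Gamma$ resources active at $t$ with $\sum_{i\in A}x_iw(i)\ge d(t)$.

\begin{lemma}
\label{lem:sparse}
Let $K\ge1$ be an integer, and let $R$ cover a profile $d$ whose values are at most $n$. Then $d$ has a $4K^3$-sparse cover of cost at most $(1+70/K)\,c(R)$.
\end{lemma}

\begin{theorem}
\label{thm:dp}
Given a demand graph and an integer $\Gamma\ge1$, we can find a route and a multiset covering its profile, whose cost is at most that of every $\Gamma$-sparse cover of the profile of any route. The number of operations is $(n+m)^{O(\Gamma)}$ times a polynomial in the size of the graph.
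\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\lceil140/\eps\rceil$. Run the algorithm of Theorem~\ref{thm:dp} with $\Gamma=4K^3$ on the graph of Theorem~\ref{thm:jobs}. By property~(i), the output is a feasible solution.

Let $(R,J)$ be an optimal solution with $|J|=k$. By property~(ii), two copies of $R$ cover the profile of some route. By Lemma~\ref{lem:sparse}, this profile has a $\Gamma$-sparse cover of cost at most $2(1+70/K)\opt\le(2+\eps)\opt$. The output costs no more.
\end{proof}

The factor $2$ is lost only in selecting the jobs. If the jobs are given, the demand graph can be a single path, and the ratio becomes $1+\eps$.

\medskip\noindent
{\bf Organization of the paper:} Sections~\ref{sec:jobs}, \ref{sec:sparse} and~\ref{sec:dp} prove Theorem~\ref{thm:jobs}, Lemma~\ref{lem:sparse} and Theorem~\ref{thm:dp}. Section~\ref{sec:hard} proves the hardness result, using a lemma on vertex cover that is proved in Appendix~\ref{app:pcp}.

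\section{Selecting the Jobs: Proof of Theorem~\ref{thm:jobs}}
\label{sec:jobs}

We first show that all the real choices can be confined to mountains that overlap only with their neighbours.

\begin{lemma}
\label{lem:peaks}
For every set $J$ of $k$ jobs, there are a set $J^*$ of $k$ jobs with $P_{J^*}\le P_J$ and timeslots $z_1<\dots<z_r$ (possibly $r=0$) such that:
\begin{enumerate}
\item[(a)] every job containing none of the $z_i$ belongs to $J^*$;
\item[(b)] no job of $J^*$ contains two of the $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the sets of $k$ jobs with profile at most $P_J$, let $J^*$ have the least total length. Put $z_0=0$. As long as some job outside $J^*$ starts after $z_i$, let $z_{i+1}$ be the earliest end-time of such a job.

Let $j\notin J^*$, and let $i$ be the largest index with $z_i<s(j)$. Then $z_{i+1}$ exists and $s(j)\le z_{i+1}\le e(j)$. This proves~(a).

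If a job of $J^*$ contained $z_i$ and $z_{i+1}$, it would properly contain the job that defined $z_{i+1}$. Exchanging the two would reduce the total length without increasing the profile. This proves~(b).
\end{proof}

Let $M$ be a mountain, that is, a set of jobs that are all active at some timeslot $z$. Its \emph{left order} sorts the jobs by increasing start-time, and its \emph{right order} sorts them by decreasing end-time; ties are broken by index. For $0\le p,q\le|M|$, let $M[p,q]$ consist of the jobs that are neither among the first $p$ in the left order nor among the first $q$ in the right order.

\begin{lemma}
\label{lem:mountain}
For every $S\subseteq M$ there are $p,q$ such that $X=M[p,q]$ satisfies $|X|=|S|$ and $P_X\le2P_S$.
\end{lemma}

\begin{proof}
Let $\kappa=|S|$; the case $\kappa=0$ is trivial. For $0\le h<\kappa$, let $p_h$ be the number of jobs of $M$ preceding the $(h+1)$-st member of $S$ in the left order. Define $q_h$ in the same way for the right order. Put $p_\kappa=q_\kappa=|M|$ and $X_h=M[p_h,q_h]$.

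Since $X_0\supseteq S$ and $X_\kappa=\emptyset$, some $h<\kappa$ has $|X_h|\ge\kappa>|X_{h+1}|$. Move from $(p_h,q_h)$ to $(p_{h+1},q_{h+1})$ by unit increments. Each increment deletes at most one job, so we meet a set $X=M[p,q]$ with $|X|=\kappa$ and $X_{h+1}\subseteq X\subseteq X_h$.

The set $Y=S\cap X_{h+1}$ is obtained from $S$ by deleting its first $h+1$ members in each of the two orders. Hence $|X\setminus Y|\le2(h+1)$.

Consider a timeslot $t\le z$ at which some job of $X$ is active. This job lies in $X_h$, so the first $h+1$ members of $S$ in the left order start no later than it does. They are therefore active at $t$, and they are not in $Y$. Thus
\[
P_X(t)\le P_Y(t)+2(h+1)\le2\bigl(P_Y(t)+h+1\bigr)\le2P_S(t).
\]
The case $t\ge z$ is symmetric.
\end{proof}

A \emph{window} is a tuple $\omega=(z^-,z,z^+,p,q)$ with $-1\le z^-<z<z^+\le T+2$ and $0\le p,q\le|M|$, where
\[
M=\{j: z^-<s(j)\le z\le e(j)<z^+\}.
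\]
Its \emph{peak} is $z$, and we put $X(\omega)=M[p,q]$. A window $\omega'$ \emph{follows} $\omega$ if its first two entries are $z$ and $z^+$. In that case, let $S(\omega,\omega')$ consist of $X(\omega)$, $X(\omega')$ and all jobs lying strictly between the two peaks.

A \emph{chain} is a sequence of windows $\omega_0,\dots,\omega_{r+1}$, each following the previous one, with peaks $0=z_0<\dots<z_{r+1}=T+1$. It \emph{selects} the jobs of the sets $X(\omega_i)$ and all jobs containing no peak. For $z_i\le t<z_{i+1}$, every selected job active at $t$ belongs to $S(\omega_i,\omega_{i+1})$, and all jobs of this set are selected.

We now construct the demand graph. For $0\le t\le T$, layer $V_t$ consists of the tuples $(t,\omega,\omega',\kappa)$ such that $\omega'$ follows $\omega$, the peak of $\omega$ is at most $t$, the peak of $\omega'$ exceeds $t$, and $0\le\kappa\le n$. In layer $0$ we require $\kappa=0$. The demand of this node is the number of jobs of $S(\omega,\omega')$ active at $t$.

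There is an arc from $(t-1,\omega,\omega',\kappa)$ to $(t,\pi,\pi',\bar\kappa)$ if
\begin{itemize}
\item either $(\pi,\pi')=(\omega,\omega')$ or $\pi=\omega'$, and
\item $\bar\kappa-\kappa$ is the number of jobs of $S(\pi,\pi')$ that start at $t$.
\end{itemize}
Layer $V_{T+1}$ is a single node, which receives arcs from the nodes of $V_T$ with $\kappa\ge k$.

The graph has polynomial size. Its routes correspond exactly to the chains that select at least $k$ jobs, and the profile of a route is the profile of the selected jobs. This proves~(i).

For~(ii), apply Lemma~\ref{lem:peaks} to $J$. Let $F$ be the set of jobs containing no $z_i$, and let $M_i$ be the set of jobs containing $z_i$ and no other $z_{i'}$. These sets are disjoint, and $J^*$ is the union of $F$ and the sets $J^*\cap M_i$. Replace each $J^*\cap M_i$ by the set $M_i[p_i,q_i]$ of Lemma~\ref{lem:mountain}. The result has $k$ jobs and profile at most $2P_{J^*}\le2P_J$. It is selected by the chain with peaks $0,z_1,\dots,z_r,T+1$ and parameters $p_i,q_i$. \qed

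\section{Sparse Covers: Proof of Lemma~\ref{lem:sparse}}
\label{sec:sparse}

We use two known rounding facts about intervals with nonnegative costs.

\begin{itemize}
\item[(F1)] If some nonnegative weighting of the intervals puts total weight $y(t)$ on each timeslot $t$, then a multiset of no greater cost contains each $t$ at least $\lfloor y(t)\rfloor$ times. This holds because interval matrices are totally unimodular.
\item[(F2)] Give priorities to the intervals and to some timeslots. An interval \emph{serves} such a timeslot if it contains it and has at least its priority. If a nonnegative weighting serves each of these timeslots with total weight at least $1$, then a set of intervals of at most twice the cost serves all of them~\cite{CGK}.
\end{itemize}

We treat the copies in $R$ as distinct objects $f$. Put
\[
F_t(h)=\sum_{f\sim t}\min\{w(f),h\},
\]
and let $\theta_t$ be the largest real $h\ge0$ with $F_t(h)\ge Kh$. Then
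\begin{equation}
\label{eq:theta}
F_t(\theta_t)=K\theta_t,\qquad\text{and}\qquad F_t(h)<Kh\ \text{ for all }h>\theta_t.
\end{equation}
Define $b(f)=\min_{t\in I(f)}\theta_t$ and $g(f)=\max\{w(f),b(f)\}$. Our plan is to create spare capacity $4\theta_t$ at every timeslot $t$, and to spend it on ignoring copies with small $g(f)$ and on rounding errors.

\begin{observation}
\label{obs:tail}
For every $t$ and $h>0$, the copies active at $t$ with $g(f)<h$ have total capacity at most $2Kh$.
\end{observation}

\begin{proof}
Each such copy contains a timeslot $t'$ with $\theta_{t'}<h$. It therefore contains the last such timeslot $t'\le t$ or the first such timeslot $t'\ge t$. At either of these, the active copies with $w(f)<h$ have total capacity at most $F_{t'}(h)<Kh$.
\end{proof}

A \emph{bundle} is a number of copies of one resource, and its \emph{height} is their total capacity. We buy three kinds of bundles.

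\medskip\noindent
{\it Large copies.} Call $f$ \emph{large} if $w(f)>b(f)/K$, and \emph{small} otherwise. Each large copy is kept as a bundle on its own.

\medskip\noindent
{\it Small copies.} A small copy $f$ belongs to \emph{class} $l$ if $2^l\le b(f)<2^{l+1}$. Let $v_l$ be the profile of class $l$. With a copy $f$ of class $l$, associate a bundle of $\lceil2^l/w(f)\rceil$ copies of its resource. This bundle has height at least $2^l$. Since $w(f)/2^l\le2/K$, it costs at most $(1+2/K)\,2^lc(f)/w(f)$.

Give it weight $w(f)/2^l$ and apply (F1) to each class. We obtain at least $\lfloor v_l(t)/2^l\rfloor$ bundles of class $l$ active at each $t$. Their total cost is at most $1+2/K$ times the cost of the small copies.

\medskip\noindent
{\it Spare capacity.} With every copy $f$, associate a bundle of $\lceil16g(f)/w(f)\rceil\le17g(f)/w(f)$ copies of its resource. Give it priority $g(f)$ and weight $2w(f)/(Kg(f))$. The weighting costs at most $34c(R)/K$. Give each timeslot with $\theta_t>0$ the priority $\theta_t/4$.

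For $f\sim t$, either $g(f)=w(f)$ or $g(f)=b(f)\le\theta_t$. In both cases $w(f)/g(f)\ge\min\{w(f),\theta_t\}/\theta_t$. By Observation~\ref{obs:tail}, the copies with $g(f)<\theta_t/4$ contribute at most $K\theta_t/2$ to $F_t(\theta_t)=K\theta_t$. Hence the weight serving $t$ is at least $(2/K)(K/2)=1$. By (F2), for a cost of at most $68c(R)/K$, every timeslot with $\theta_t>0$ gets an active bundle of height at least $4\theta_t$.

\medskip
The three kinds together cost at most $(1+70/K)c(R)$. We claim that at each $t$, some $4K^3$ or fewer active bundles have total height at least $P_R(t)$.

If $\theta_t=0$, then~\eqref{eq:theta} with $h=1$ shows that fewer than $K$ copies are active at $t$. All of them have $b(f)=0$ and so are large, and we take them all.

Now let $\theta_t>0$. Ignore the copies with $g(f)<\theta_t/K$. By Observation~\ref{obs:tail}, this loses capacity at most $2\theta_t$.

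Every remaining large copy active at $t$ has $w(f)\ge g(f)/K\ge\theta_t/K^2$. By~\eqref{eq:theta} there are at most $K^3$ of them, and we take them all.

Every remaining small copy active at $t$ lies in a class $l$ with $\theta_t/(2K)<2^l\le\theta_t$. From each such class take $\lfloor v_l(t)/2^l\rfloor$ active bundles. Rounding down loses at most $\sum_l2^l\le2\theta_t$. Small copies active at $t$ have $w(f)\le\theta_t$, so $\sum_lv_l(t)\le K\theta_t$ by~\eqref{eq:theta}. Hence we take at most $2K^2$ bundles here.

One spare bundle makes up for both losses. We have used at most $K^3+2K^2+1\le4K^3$ bundles, which proves the claim.

Finally, let $x_i$ be the total number of copies of resource $i$ in all the bundles, reduced to $n$ if it is larger. At each $t$, the resources of the chosen bundles supply at least $\min\{n,P_R(t)\}\ge d(t)$. So $x$ is the required sparse cover. \qed

\section{The Dynamic Program: Proof of Theorem~\ref{thm:dp}}
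\label{sec:dp}

In this section a bundle is a pair $(i,\alpha)$ with $1\le\alpha\le n$. It has interval $I(i)$, height $\alpha w(i)$ and cost $\alpha c(i)$.

The table has an entry $\DP[v,v',A,B]$ for all nodes $v\in V_a$ and $v'\in V_b$ with $a<b$, and all sets $A,B$ of at most $\Gamma$ bundles each. The entry handles the timeslots strictly between $a$ and $b$, given that $A$ and $B$ have already been paid for.

If $b=a+1$, the entry is $0$ when $(v,v')$ is an arc and $\infty$ otherwise. If $b>a+1$, then
\[
\DP[v,v',A,B]=\min\Bigl\{c\bigl(C\setminus(A\cup B)\bigr)+\DP[v,u,A,C]+\DP[u,v',C,B]\Bigr\}.
\]
The minimum is over $a<t<b$, nodes $u\in V_t$, and sets $C$ of at most $\Gamma$ bundles active at $t$ whose total height is at least $d(u)$. We fill the table by increasing $b-a$, which takes the stated number of operations. Let $\mu$ be the least value of $\DP[v,v',\emptyset,\emptyset]$ over $v\in V_0$ and $v'\in V_{T+1}$.

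\medskip\noindent
{\it The table gives a solution of cost at most $\mu$.} Unfold the recurrence. The chosen nodes form a route. Buy, once each, all bundles that occur in some chosen set $C$. Every timeslot $t$ is covered by the set $C$ chosen for $t$. Every bundle is paid for at an entry where it occurs in $C$ and at no ancestor in the recursion tree does it occur in $C$, and such an entry always exists. So the cost is at most $\mu$.

\medskip\noindent
{\it Every sparse cover costs at least $\mu$.} Let $x$ be a $\Gamma$-sparse cover of the profile of a route $v_0,\dots,v_{T+1}$. Rank the bundles $(i,x_i)$ with $x_i>0$ as $1,2,\dots$ by increasing height, breaking ties arbitrarily. Let $\lambda(t)$ be the $\Gamma$-th largest rank of a bundle active at $t$, or $0$ if fewer than $\Gamma$ bundles are active. Let $\Top(t)$ be the set of active bundles of rank at least $\lambda(t)$. This set has at most $\Gamma$ members, and for $1\le t\le T$ their total height is at least $d(v_t)$. At $t=0$ and $t=T+1$ we have $\lambda(t)=0$ and $\Top(t)=\emptyset$.

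Starting from $(a,b)=(0,T+1)$, evaluate $\DP[v_a,v_b,\Top(a),\Top(b)]$ by choosing the timeslot $t$ with $a<t<b$ that minimizes $\lambda(t)$, with $u=v_t$ and $C=\Top(t)$. By induction, every pair $(a,b)$ that arises satisfies
\[
\lambda(t')\ge\max\{\lambda(a),\lambda(b)\}\qquad\text{for all }a<t'<b.
\]

Suppose a bundle is paid for at $(a,b)$. Its rank is at least $\lambda(t)\ge\lambda(a)$, and it is not in $\Top(a)$. So it is not active at $a$, and likewise it is not active at $b$. Its interval therefore contains $t$ and lies strictly between $a$ and $b$.

This can happen at only one node of the recursion tree. Indeed, the open ranges of incomparable nodes are disjoint, and the open range of every proper descendant excludes $t$. Each bundle is thus paid for at most once, and $\mu$ is at most the cost of $x$. \qed

\section{Hardness of Approximation}
\label{sec:hard}

\begin{theorem}
\label{thm:hard}
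There is a constant $\gamma>0$ such that approximating \PResAll{} within $1+\gamma$ is NP-hard. This holds even if the jobs have only two different lengths and all resources but one have cost $1$.
\end{theorem}

We reduce from vertex cover. Let $\tau(G)$ be the size of a minimum vertex cover of $G$. Subdividing an edge by two new vertices increases $\tau$ by exactly one~\cite{Poljak}.

Suppose the vertices of $G$ are linearly ordered. A \emph{page} is a matching that has no two edges $uv$ and $u'v'$ with $u<u'<v<v'$. Appendix~\ref{app:pcp} derives the following lemma from Dinur's proof of the PCP theorem.

\begin{lemma}
\label{lem:pages}
There are a constant $\eta>0$ and a polynomial time algorithm that maps a 3-CNF formula to a graph $G=(V,E)$ of bounded degree, an ordering of $V$, a partition of $E$ into $L=O(\log|V|)$ pages, and a number $\tau_0\le|V|$. If the formula is satisfiable, then $\tau(G)\le\tau_0$. Otherwise, $\tau(G)\ge\tau_0+\eta|V|$.
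\end{lemma}

Form $G^+$ by replacing each edge $e=uv$ of $G$ with the path
\[
u,\ y_{e,u},\ z_{e,u},\ z_{e,v},\ y_{e,v},\ v.
\]
Then $G^+$ has $C=|V|+4|E|$ vertices, and $\tau(G^+)=\tau(G)+2|E|$. Let $B\ge2$ be an integer constant, to be fixed later, and put $Q=2B^LC$. Since $L=O(\log|V|)$, the number $Q$ is polynomial in $|V|$.

We will arrange the timeline as a grid, read column by column. One expensive resource supplies almost all of the capacity. Each edge of $G^+$ creates an overload, which the choice of jobs can move along a stretch of one row, called a \emph{beam}. The overload can be absorbed by buying the resource of either endpoint of the edge. Resources also cross beams that are not their own, and we choose the capacities so that this helps very little.

\subsection{The Reduction}

{\it Columns.} List the vertices of $G^+$ as follows. For each $v\in V$ in order, list $v$, and then the pairs $y_{e,v},z_{e,v}$ for the edges $e$ at $v$, by increasing page. The positions in this list are the columns $1,\dots,C$. There is also a column $0$.

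\medskip\noindent
{\it Rows.} Put $r_0=0$ and $r_j=L+(L-j+1)(C+1)$ for $1\le j\le L$. The rows are $0,\dots,H-1$, where $H=r_1+1$. Row $r_j$ is called \emph{rail} $j$. For $j\ge1$, the rows $r_j-C,\dots,r_j$ form \emph{band} $j$. Thus rail $0$ is followed by rows $1,\dots,L$, and then by bands $L,L-1,\dots,1$.

The \emph{cell} in column $c$ and row $\rho$ is the integer $cH+\rho$, also written $(c,\rho)$. The timeslots we use are the cells in columns $1,\dots,C$. Consecutive rows of one column form a time interval.

\medskip\noindent
{\it Beams.} A beam consists of the cells of one row in a range $[c_1,c_2]$ of columns, with $c_1<c_2$. Its \emph{inner} cells are all its cells except the last one. Each beam $\beta$ has a \emph{deficit} $\delta(\beta)$ and is attached to a rail. There is one beam for each edge of $G^+$. For $e=uv$ on page $j$, with $u<v$, and for each $a\in\{u,v\}$, they are as follows.
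\begin{center}
\begin{tabular}{llllcc}
type & edge of $G^+$ & columns & row & deficit & rail\\ \hline
vertex & $a\,y_{e,a}$ & from $a$ to $y_{e,a}$ & $j$ & $B^j$ & $0$\\
short & $y_{e,a}z_{e,a}$ & from $y_{e,a}$ to $z_{e,a}$ & $r_j-2$ & $B^j$ & $j$\\
long & $z_{e,u}z_{e,v}$ & from $y_{e,u}$ to $z_{e,v}$ & $r_j-\ell_e$ & $Q$ & $j$
\end{tabular}
\end{center}
Here $\ell_e>2$ is the number of columns of the long beam.

Because the pages are non-crossing matchings, any two beams attached to the same rail have disjoint or strictly nested column ranges. In the nested case, the larger beam is strictly farther from the rail. Hence the beams are pairwise disjoint, and we have the following.

\begin{observation}
\label{obs:posts}
Let $\beta$ be a beam with range $[c_1,c_2]$. In columns $c_1-1$ and $c_2$, there is no inner cell between the row of $\beta$ and its rail, both included.
\end{observation}

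\noindent
{\it Resources.} Each vertex of $G^+$ becomes a resource of cost $1$ in its own column. For $e$ on page $j$:
\begin{itemize}
\item $v\in V$ occupies rows $1,\dots,L$ and has capacity $Q$;
\item $y_{e,v}$ occupies rows $1,\dots,r_j-2$ and has capacity $B^j$;
\item $z_{e,v}$ occupies rows $r_j-\ell_e,\dots,r_j-2$ and has capacity $Q$.
\end{itemize}
The beam of an edge of $G^+$ meets the resources of both endpoints, and each of them has capacity at least the deficit. The only other incidences of these resources with beams and rails are the following.
\begin{itemize}
\item A short beam meets nothing else.
\item The vertex beam of $v$ on page $j$ also meets the resources $y_{e',v}$ of pages less than $j$.
\item Any other resource met by a long beam is a $y$-resource. Indeed, a $z$-resource of another edge on the same page lies outside its columns or nearer to the rail.
\item Rail $j$ meets only $y$-resources of pages less than $j$. In particular, rail $0$ meets none.
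\end{itemize}

\noindent
{\it Jobs.} Let $S$ be the set of cells $s$ such that $s$ or $s-1$ is inner. All of them lie in columns $1,\dots,C-1$. For each $s\in S$, create $2Q$ \emph{long jobs} with interval $[s,s+H-1]$. Let $P_0$ be the profile of the set that takes $Q$ jobs for each $s\in S$.

Put $\delta(t)=\delta(\beta)$ if $t$ is the first cell of a beam $\beta$, and $\delta(t)=0$ otherwise. First cells belong to $S$, so $\delta(t)\le P_0(t)$. Put $W=Q|S|+1$. At each timeslot $t$, create
\[
n_t=W-P_0(t)+\delta(t)
\]
\emph{unit jobs} with interval $[t,t]$. Note that $0\le n_t\le W$. Set $k=\sum_tn_t+Q|S|$.

Finally, add a \emph{base resource} that is active at all timeslots, with capacity $W$ and cost $C$. The instance has polynomial size.

\subsection{Validity of the Reduction}

\begin{lemma}
\label{lem:reduction}
$\displaystyle C+\tau(G^+)-\frac{2C}{B-1}\ \le\ \opt\ \le\ C+\tau(G^+)$.
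\end{lemma}

\begin{proof}
We first restate feasibility. Suppose that we buy one copy of the base resource, and other resources with profile $u$. Suppose also that we select all unit jobs, and $a_s$ long jobs starting at each $s\in S$. For every cell $t$, put
\[
\Phi(t)=\sum_{s\in S,\ s\le t}(a_s-Q).
\]
The function $\Phi$ is zero on column $0$ and constant on column $C$. The selected long jobs have profile $P_0(t)+\Phi(t)-\Phi(t-H)$. Hence the solution is feasible if and only if
\begin{equation}
\label{eq:pot}
\Phi(t)-\Phi(t-H)\le u(t)-\delta(t)\ \text{ for all timeslots }t,\qquad\text{and}\qquad\Phi\ge0\text{ on column }C.
\end{equation}

\noindent
{\it Upper bound.} Buy the base resource and the resources of a minimum vertex cover of $G^+$. For each beam $\beta$, choose an endpoint of its edge that lies in the cover. Set $\Phi=-\delta(\beta)$ on the cells of $\beta$ strictly before the column of this endpoint. Set $\Phi=0$ on all cells not assigned in this way.

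Then $\Phi$ is nonzero only on inner cells, and its values lie in $[-Q,0]$. So it arises from the numbers $a_s=Q+\Phi(s)-\Phi(s-1)\in[0,2Q]$. The quantity $\Phi(t)-\Phi(t-H)+\delta(t)$ equals $\delta(\beta)$ at the cell of $\beta$ in the chosen column, and it is zero at all other timeslots. At that cell $u(t)\ge\delta(\beta)$. Thus~\eqref{eq:pot} holds.

\medskip\noindent
{\it Lower bound.} A feasible solution omits at most $Q|S|<W$ jobs. There are $W$ unit jobs at the timeslot $(1,0)$, where only the base resource is active. So the base resource is bought. If the solution costs at least $2C$, we are done, because $\tau(G^+)\le C$. Assume therefore that it has one copy of the base resource and $X<C$ copies of other resources.

We may assume that all unit jobs are selected. Indeed, suppose one is missing at $t$. Since $n_t\le W$, either there is room for it, or a selected long job is active at $t$ and can be exchanged for it. Hence~\eqref{eq:pot} holds.

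Let $U_j$ be the sum of $u$ over rail $j$, and define
\[
\sigma_j(c)=u(c,r_j)-\Phi(c,r_j)+\Phi(c-1,r_j)\qquad(1\le c\le C).
\]
By~\eqref{eq:pot}, $\sigma_j(c)\ge0$ and $\sum_c\sigma_j(c)\le U_j$.

Let $\beta$ be a beam in row $\rho$, with range $[c_1,c_2]$, attached to rail $j$. Let $u(\beta)$ be the sum of $u$ over its cells. We have $\Phi(t)=\Phi(t-1)$ unless $t$ or $t-1$ is inner. So Observation~\ref{obs:posts} and~\eqref{eq:pot} give
\[
\Phi(c_2,r_j)-\Phi(c_1-1,r_j)=\Phi(c_2,\rho)-\Phi(c_1-1,\rho)\le u(\beta)-\delta(\beta).
\]
The left side is at least $-\sum_{c=c_1}^{c_2}\sigma_j(c)$. Therefore
\begin{equation}
\label{eq:beam}
\delta(\beta)\le u(\beta)+\sum_{c=c_1}^{c_2}\sigma_j(c).
\end{equation}

Call a beam \emph{bad} if neither endpoint of its edge is bought. We count the bad beams of each type.

A bad long beam would give $Q\le B^LX+U_j\le2B^LX<Q$. So there are none.

A bad short beam of page $j$ has $u(\beta)=0$. The short beams of page $j$ have disjoint column ranges. So by~\eqref{eq:beam}, at most $U_j/B^j$ of them are bad. One copy of a $y$-resource of page $i$ adds at most $\sum_{j>i}B^{i-j}\le1/(B-1)$ to $\sum_jU_j/B^j$. Hence at most $X/(B-1)$ short beams are bad.

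Since $U_0=0$, a bad vertex beam of page $j$ has $u(\beta)/B^j\ge1$. All of $u(\beta)$ comes from $y$-resources of smaller pages at the same vertex. Each vertex has at most one vertex beam per page. The same geometric sum shows that at most $X/(B-1)$ vertex beams are bad.

The bought vertices, together with one endpoint for each bad beam, form a vertex cover of $G^+$. Thus $\tau(G^+)\le X+2C/(B-1)$. The solution costs $C+X$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $G$ has bounded degree, $C=O(|V|)$. Choose the constant $B$ so that $2C/(B-1)\le\eta|V|/2$. Put $\Theta=C+\tau_0+2|E|=O(|V|)$. By Lemmas~\ref{lem:pages} and~\ref{lem:reduction}, $\opt\le\Theta$ if the formula is satisfiable, and $\opt\ge\Theta+\eta|V|/2$ otherwise. These two bounds differ by a constant factor greater than $1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pages}}
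\label{app:pcp}

We route a hard instance through a network with cyclic symmetry, which loses a logarithmic factor in the gap. We then restore the gap by Dinur's method, keeping the symmetry. The symmetry gives the partition into pages.

\subsection{Tools}

A \emph{constraint graph} over an alphabet $\Sigma$ is a multigraph in which each edge is oriented and carries a relation on $\Sigma$. Its value $\unsat$ is the least fraction of edges violated by an assignment of labels to the vertices. We use the following results from~\cite{Dinur}. Here $\Sigma_0\supseteq\{0,1\}$ is a fixed alphabet.

\begin{itemize}
\item[(D1)] \emph{PCP theorem.} 3SAT reduces in polynomial time to distinguishing $\unsat=0$ from $\unsat\ge\alpha_0$, for a constant $\alpha_0>0$, in constraint graphs over $\Sigma_0$ that are regular of constant degree.

\item[(D2)] \emph{Degree reduction.} Replace each vertex by one new vertex for each edge-end at it, and join these by a constant-degree expander carrying equality constraints. The result is regular of constant degree. It is satisfiable if the original is, and $\unsat$ falls by at most a constant factor.

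\item[(D3)] \emph{Powering.} Let $G$ be a $d$-regular constraint graph over $\Sigma_0$, with a loop at each vertex, whose nontrivial eigenvalues have absolute value at most $\lambda<d$. For each constant $t$, one can construct a constraint graph $G^t$ on the same vertices, over an alphabet depending only on $d$ and $t$, with one edge joining the ends of each $t$-step walk. It is satisfiable if $G$ is, and
\[
\unsat(G^t)\ge\beta\sqrt t\,\min\{\unsat(G),1/t\},
\]
where $\beta>0$ depends only on $d$ and $\lambda$.

\item[(D4)] \emph{Assignment tester.} There is an absolute constant $\xi>0$ with the following property. For every Boolean circuit there is a constraint graph over $\Sigma_0$ whose vertices include the input bits. Every accepted input extends to a satisfying assignment. If an input has relative Hamming distance at least $\zeta$ from all accepted inputs, then every extension violates at least a $\xi\zeta$ fraction of the edges.
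\end{itemize}

Call a multigraph \emph{cyclic of width $M$} if its vertex set is $\Z_N\times A$, and there is a list of $M$ triples $(a,b,s)\in A\times A\times\Z_N$ such that its edges are
\[
(x,a)\to(x+s,b),\qquad\text{one for each triple and each }x\in\Z_N.
\]
The constraints on these edges need not have any symmetry. We discard isolated vertices, so $|A|\le2M$.

\subsection{Hard Cyclic Instances}

\begin{lemma}
\label{lem:cyclic}
Statement (D1) holds, with a different constant $\alpha>0$, for cyclic constraint graphs of width $(\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
{\it Routing.} This is a standard device in PCP constructions; see~\cite{PS}. Take an instance from (D1) with $n_0$ vertices, and let $N=2^\ell\in[n_0,2n_0)$. Split its edges into $O(1)$ partial injections, and extend each to a permutation of $\{0,\dots,N-1\}$.

The Bene\v{s} network routes any permutation along vertex-disjoint paths in $2\ell-1$ stages, and the paths can be found in polynomial time~\cite{Leighton}. In stage $i$, a path keeps its position or flips a fixed bit $b_i$. So it moves by $0$ or $\pm2^{b_i}$.

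For each permutation, take a layered graph in which every layer is a copy of $\Z_N$ and stage $i$ has all edges with these three shifts. Identify the first and last layers of all these graphs into a single copy of $\Z_N$, which holds the original vertices. On the path routing an original edge, put its constraint on the last edge and equality on the others. All remaining edges get the trivial constraint.

This graph is cyclic of width $O(\ell)$, and it is satisfiable if the original is. Each violated original edge forces a violation on its own path. So in the unsatisfiable case $\unsat=\Omega(1/\ell)$. By repeating every edge a constant number of times, we may assume that the width is at least $c_0\ell$, for a sufficiently large constant $c_0$.

\medskip\noindent
{\it Amplification.} We apply four steps to a cyclic instance of width $M\ge c_0\ell$ over $\Sigma_0$. Each step preserves satisfiability and cyclicity. It multiplies the width by at most a constant, and does not decrease it.

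\smallskip
\emph{Step 1.} Apply (D2). The edge-ends at $(x,a)$ are indexed by the ends of triples at $a$, independently of $x$. Use the same expander on them for every $x$. The result is cyclic, and its new index set $A$ has size $2M$.

\smallskip
\emph{Step 2.} Choose $s_1,\dots,s_M\in\Z_N$ so that the Cayley graph with generators $\pm s_i$ has normalized nontrivial eigenvalues of absolute value at most $1/8$. Since $M\ge c_0\ell$, such generators exist~\cite{AR} and can be found deterministically in polynomial time~\cite{WX}.

Identify $A$ with the $2M$ signed generators. Form the zig-zag product of the Cayley graph with a constant-degree expander on $A$ satisfying the same eigenvalue bound. The product has vertex set $\Z_N\times A$ and constant degree. Its normalized nontrivial eigenvalues have absolute value at most $\frac18+\frac18+\frac1{64}<\frac12$~\cite{RVW}. A step in the product changes the $\Z_N$-coordinate by an amount independent of $x$. So the product is cyclic, once each edge is listed in both orientations.

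Add its edges, and a loop at each vertex, with trivial constraints. The value $\unsat$ falls by a constant factor. The hypothesis of (D3) now holds with absolute constants $\lambda<d$.

\smallskip
\emph{Step 3.} Apply (D3). A walk is determined by its starting point in $\Z_N$ and its sequence of triples and directions. Its total shift depends only on this sequence. So the result is cyclic. Let $\Sigma$ be its alphabet.

\smallskip
\emph{Step 4.} We reduce the alphabet using the same gadget on every edge. Fix a binary code $\enc$ of constant length $h$ and relative distance at least $1/2$, which encodes both the labels in $\Sigma$ and the relations on $\Sigma$. Apply (D4) to the circuit that accepts exactly the strings
\[
\bigl(\enc(a),\enc(b),\enc(\psi)\bigr)\qquad\text{with }(a,b)\in\psi.
\]
Call the resulting graph $Y$.

Replace each vertex by a block of $h$ vertices. Replace each edge $u\to v$ with relation $\psi$ by a copy of $Y$ whose first two input blocks are the blocks of $u$ and $v$. The other vertices of the copy are private. Modify its constraints so that they ignore the labels of the third input block and read $\enc(\psi)$ instead. A non-Boolean label on an input vertex is read as $0$. The underlying graph of the copy does not depend on $\psi$, so the result is cyclic.

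Given an assignment, decode each block to a label whose codeword is nearest. Suppose the decoded labels violate an edge. Every accepted string then encodes a different object in one of the three blocks, and differs from the input of the copy in at least $h/4$ bits of that block. So at least a $\xi/12$ fraction of the copy is violated. Thus $\unsat$ falls by a factor of at most $12/\xi$, independently of $t$.

\medskip
For a large enough constant $t$, the four steps turn a value $\unsat=\phi$ into a value of at least $\min\{2\phi,\alpha'\}$, for a constant $\alpha'>0$. After $O(\log\ell)$ rounds the gap is constant and the width is $\ell^{O(1)}$. A final application of Step~1 makes the graph regular of constant degree.
\end{proof}

\subsection{From Cyclic Instances to Pages}

Take a $d$-regular instance from Lemma~\ref{lem:cyclic}, with $\nu$ vertices. Since the last step was (D2), its loops carry equality constraints and are always satisfied.

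Define a graph $G_1$ on the pairs $(v,\sigma)$, where $v$ is a vertex and $\sigma\in\Sigma_0$. Join two pairs if they give different labels to the same vertex, or if their labels violate an edge between their vertices. Then $G_1$ has bounded degree.

If the instance is satisfiable, $G_1$ has an independent set of size $\nu$. Conversely, an independent set of size $\nu-f$ gives an assignment that violates at most $df$ of the $d\nu/2$ edges. Hence $\tau(G_1)\le(|\Sigma_0|-1)\nu$ in the satisfiable case, and $\tau(G_1)\ge(|\Sigma_0|-1)\nu+\alpha\nu/2$ in the other case.

Order the vertices of $G_1$ by their coordinate $x\in\{0,\dots,N-1\}$, breaking ties arbitrarily. Every edge can be written as
\[
((x,a),\sigma)\to((x+s,b),\sigma'),
\]
where $(a,b,s)$ is a triple of the instance or has the form $(a,a,0)$. Classify the edges by this triple, by $\sigma$ and $\sigma'$, and by whether $x+s$ wraps around modulo $N$. Within a class, sorting by tails and sorting by heads give the same order. There are at most $\ell^r$ classes, for a constant $r\ge1$. Name each class by $r$ digits in base $\ell$.

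We now subdivide the edges along a radix sort, in the manner of Dujmovi\'c and Wood~\cite{DW}. Let $\mathcal T_0$ list the edges of $G_1$ in the order of their tails, and $\mathcal H_0$ in the order of their heads. For $1\le i\le r$, obtain $\mathcal T_i$ by reversing $\mathcal T_{i-1}$ and then sorting it stably by the $i$-th digit. Define $\mathcal H_i$ in the same way.

We have $\mathcal T_r=\mathcal H_r$. Indeed, the final order of two edges from different classes is determined by the last digit in which the classes differ. Two edges from the same class start in the same order in both lists, and are reversed $r$ times in both.

Form $G$ by replacing each edge $e=u\to v$ with the path
\[
u,\ t_{e,1},\dots,t_{e,r},\ h_{e,r},\dots,h_{e,1},\ v.
\]
Order the vertices of $G$ by levels. Level $0$ consists of the vertices of $G_1$ in their order. Level $i\ge1$ contains the vertices $t_{e,i}$ in the order $\mathcal T_i$ and the vertices $h_{e,i}$ in the order $\mathcal H_i$. On level $r$, interleave the two lists so that $t_{e,r}$ and $h_{e,r}$ are consecutive for every $e$. On the other levels, interleave them arbitrarily.

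The edges $t_{e,r}h_{e,r}$ form one page. Group the edges between levels $i-1$ and $i$ by their side ($t$ or $h$) and by the $i$-th digit of the class. For $i=1$, split each group into $O(1)$ matchings. Within each resulting group, the order of the endpoints on level $i$ is the reverse of their order on level $i-1$. So its edges are nested, and it is a page.

There are $O(r\ell)=O(\log N)$ pages in total. The graph $G$ has bounded degree and $\Theta(\nu)$ vertices, and $\nu\ge N$. Moreover, $\tau(G)=\tau(G_1)+r|E(G_1)|$. The lemma follows with $\tau_0=(|\Sigma_0|-1)\nu+r|E(G_1)|$. \qed

\end{document}
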